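\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.}~}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Weakly distance-regular digraphs with bounded intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be the largest intersection number of a weakly distance-regular digraph. We prove that the valency is less than $5p$, which answers a question of Yang, Lv and Wang. We then determine, up to blocks of at most $p$ vertices, all commutative weakly distance-regular digraphs with an arc whose shortest circuit is long compared with $p$. The quotient digraphs form four families, built from directed cycles and distance-regular graphs. For these digraphs the valency is at most $(7p-1)/2$, and this is sharp.

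\medskip
\noindent {\em AMS classification:} 05E30

\noindent {\em Key words:} Weakly distance-regular digraph; intersection number; distance-regular graph; association scheme
\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and strongly connected, without loops or multiple arcs. Write $\partial(x,y)$ for the distance from $x$ to $y$ in a digraph $\Gamma$, and call $(\partial(x,y),\partial(y,x))$ the \emph{two-way distance} from $x$ to $y$. Let $\Gamma_{a,b}$ be the set of pairs at two-way distance $(a,b)$, and let $R$ be the collection of nonempty sets $\Gamma_{a,b}$.

The digraph $\Gamma$ is \emph{weakly distance-regular} if $(V\Gamma,R)$ is an association scheme (see \cite{BI,Zie}). This means that, for $U,V,W\in R$, the number of $z$ with $(x,z)\in U$ and $(z,y)\in V$ is the same for all $(x,y)\in W$. These numbers are the \emph{intersection numbers}, and $\Gamma$ is \emph{commutative} if they are symmetric in $U$ and $V$. The common out-degree $k$ is the \emph{valency} of $\Gamma$.

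These digraphs were introduced by Wang and Suzuki \cite{WS} as directed analogues of distance-regular graphs \cite{BCN}. The known classifications concern small valency \cite{WS,Suz,Wang,YLW1,YLW2}, small diameter \cite{WY}, or special classes such as circulants \cite{MWYZ} and $s$-quasi-transitive digraphs \cite{LY}. Closest to our subject are those that restrict the intersection numbers. Suzuki \cite{Suz} settled the \emph{thin} case, where the largest intersection number $p$ is $1$. Yang, Lv and Wang \cite{YLW3,YLW4} settled the commutative case with $p=2$, where $k\leq6$. Yang and Wang \cite{YW} showed that a commutative \emph{thick} digraph, one whose scheme is regular, has a quotient in one of six families.

In \cite[Section 7]{YLW3} it is asked whether the valency of a commutative weakly distance-regular digraph is bounded by a function of $p$. Our first result gives a linear bound and does not need commutativity.

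\begin{thm}\label{Main1}
A weakly distance-regular digraph with largest intersection number $p$ has valency at most $5p-1$.
\end{thm}

Our main theorem describes the structure for arbitrary $p$, and it needs some more notation. For $E,F\subseteq R$, let $EF$ be the set of relations that contain a pair $(x,y)$ with $(x,z)\in\bigcup E$ and $(z,y)\in\bigcup F$ for some $z$. We identify a relation $U$ with $\{U\}$, and put $F(x)=\{y\mid(x,y)\in\bigcup F\}$. A nonempty set $F$ is \emph{closed} if $FF\subseteq F$. The sets $F(x)$ then partition $V\Gamma$ into \emph{blocks}. The \emph{quotient digraph} $\Gamma/F$ has the blocks as vertices, with an arc from one block to another whenever $\Gamma$ has such an arc. The smallest closed set containing $E$ is $\langle E\rangle$. Put $T=\{s\mid\Gamma_{1,s-1}\in R\}$.

The Cartesian product of digraphs is denoted by $\Box$. For a bipartite graph $\Sigma$ with parts $X_0$ and $X_1$, let $\Sigma_q$ be the digraph on $\{(m,u)\mid m\in\Z_{2q},\ u\in X_{m\bmod2}\}$ with arcs
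\[
(m,u)\to(m+2,u),\qquad (m,u)\to(m+1,u')\quad\mbox{for $u'$ adjacent to $u$}.
\]
Let $\Sigma_q^+$ be obtained by adding the arcs $(m,u)\to(m,u'')$ for $u''$ at distance $2$ from $u$.

\begin{thm}\label{Main2}
For every $p$ there is a number $q_0$ with the following property. Let $\Gamma$ be a commutative weakly distance-regular digraph with intersection numbers at most $p$ and $\max T\geq q_0$. Then $T\subseteq\{2,\ldots,2p\}\cup\{q,q+1\}$ for some $q\in T$, the blocks of $K=\langle\Gamma_{1,q-1}\Gamma_{q-1,1}\rangle$ have at most $p$ vertices, and $\Gamma/K$ is isomorphic to one of the following digraphs:
\begin{itemize}
\item[{\rm(i)}] $\Cay(\Z_q,\{1\})\,\Box\,\Sigma$;
\item[{\rm(ii)}] $\Cay(\Z_{2q},\{1,2\})\,\Box\,\Sigma$;
\item[{\rm(iii)}] $\Sigma_q$ or $\Sigma_q^+$, with $\Sigma$ bipartite;
\item[{\rm(iv)}] $\Cay(\Z^2/\Lambda,X)$, where $X$ is $\{(1,0),(0,1),(1,1)\}$ or the union of this set with $\{\pm(1,-1)\}$.
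\end{itemize}
Here $\Sigma$ is a distance-regular graph, possibly a single vertex, and $\Lambda$ is a subgroup of finite index that is invariant under exchanging the coordinates, with $(1,1)$ of order $q$ modulo $\Lambda$. Moreover, $k\leq(7p-1)/2$.
\end{thm}

If $q$ exceeds twice the diameter of $\Sigma$, then the digraphs in (i)--(iii) are weakly distance-regular. Indeed, the two-way distance then determines, and is determined by, the difference of the first coordinates together with the distance in $\Sigma$. So every distance-regular graph occurs. Digraphs of the form (iv) occur in \cite{YLW1,YLW4,YW}. The graph $\Sigma$ in Theorem \ref{Main2} has valency at most $p$, so by \cite{BDKM} it is a polygon or one of finitely many graphs depending on $p$. The bound $(7p-1)/2$ is attained for infinitely many $p$ (Example \ref{sharp}).

The conclusion of Theorem \ref{Main2} is modelled on the main theorem of \cite{YW}, but no relation is assumed to be thin or thick. It does not contain that theorem, which also covers digraphs with $\max T$ small compared with $p$.

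The paper is arranged as follows. Section 2 contains three lemmas valid for all weakly distance-regular digraphs, the first of which gives Theorem \ref{Main1}. In Section 3 we map $\Gamma$ onto a quotient of $\Z$ or $\Z^2$ with small fibres. In Section 4 we use this map to determine the arcs that lie on no short circuit. Section 5 proves Theorem \ref{Main2}, and Section 6 gives two examples.

\section{Basic properties}

In this section $\Gamma$ is any weakly distance-regular digraph. We write $1$ for $\Gamma_{0,0}$ and $r(x,y)$ for the relation containing $(x,y)$. A relation $U$ has transpose $U^*$, adjacency matrix $A_U$ and valency $k_U=|U(x)|$. Every valency is an intersection number, and every intersection number is at most some valency. Hence $p=\max k_U$.

The relations $\Gamma_{1,s-1}$ are the \emph{arc relations}. We say that $\Gamma_{1,s-1}$ and its arcs have \emph{type} $s$. A closed directed walk through an arc of type $s$ has length at least $s$. If its length is $s$, then none of its arcs has larger type. Let $d$ be the distance in the underlying graph, and put $B(x,\rho)=\{y\mid d(x,y)\leq\rho\}$. Both $\partial$ and $d$ are constant on each relation.

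A sequence $(y_0,\ldots,y_m)$ with $(y_{i-1},y_i)\in V_i$ is a walk of \emph{shape} $(V_1,\ldots,V_m)$. The number of walks of a given shape from $y$ to $z$ depends only on $r(y,z)$. This has the following consequence.
\begin{equation}\label{uniform}
\parbox{0.85\textwidth}{If $c$ closed walks of shape $(V_1,\ldots,V_m)$ start at each vertex, then each pair in $V_i$ is the $i$th step of exactly $c/k_{V_i}$ closed walks of this shape.}
\end{equation}

Fix a vertex $x$, and put $a(y)=\partial(x,y)$ and $b(y)=\partial(y,x)$. For every arc $(y,y')$,
\begin{equation}\label{step}
a(y')\leq a(y)+1,\qquad b(y')\geq b(y)-1.
\end{equation}

\begin{lemma}\label{corner}
There is a vertex $y$ which, together with its out-neighbours, lies in the union of at most five sets $U(x)$ with $U\in R$.
\end{lemma}
\pf Among the vertices that maximize $b-a$, choose $y$ with $a(y)$ largest, and write $a=a(y)$, $b=b(y)$. An out-neighbour $y'$ satisfies (\ref{step}) and $b(y')-a(y')\leq b-a$, and $(a(y'),b(y'))\neq(a+1,b+1)$. So $(a(y'),b(y'))$ is one of
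\[
(a+1,b),\quad(a+1,b-1),\quad(a,b),\quad(a,b-1),\quad(a-1,b-1).
\]
The third of these is also the two-way distance from $x$ to $y$.\qed

\noindent\textbf{Proof of Theorem \ref{Main1}.}~Lemma \ref{corner} gives $k+1\leq5p$.\qed

Call $y$ \emph{positive}, \emph{symmetric} or \emph{negative} according as $b(y)-a(y)$ is positive, zero or negative. An arc $(y,y')$ is a \emph{crossing arc} if $b(y)=a(y)+1$ and $r(x,y')=r(x,y)^*$. A vertex is \emph{critical} if it is symmetric or is the tail of a crossing arc.

\begin{lemma}\label{crossing}
A directed walk from a positive vertex to a vertex that is not positive contains a symmetric vertex or a crossing arc.
\end{lemma}
\pf If it has no symmetric vertex, then it has an arc $(y,y')$ with $y$ positive and $y'$ negative. By (\ref{step}), $b-a$ drops by at most $2$ along an arc. So it drops from $1$ to $-1$, and both inequalities in (\ref{step}) are equalities. Hence $a(y')=b(y)$ and $b(y')=a(y)$.\qed

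\begin{lemma}\label{growth}
$|B(y,\rho)|\leq2p(16\rho+1)^2$ for every vertex $y$ and every integer $\rho\geq0$.
\end{lemma}
\pf Let $\mu(U)$ be the mean of $D(y,z)=|a(z)-a(y)|+|b(z)-b(y)|$ over $(y,z)\in U$. On an arc relation $S$, the difference $a(z)-a(y)$ has mean $0$ and is at most $1$, so its absolute value has mean at most $2$. The same argument applies to $b(y)-b(z)$. Thus $\mu(S)=\mu(S^*)\leq4$.

Suppose $U\in V_1\cdots V_m$, where each $V_i$ is an arc relation or the transpose of one. By (\ref{uniform}), each step of a uniformly random closed walk of shape $(V_1,\ldots,V_m,U^*)$ is uniform in its relation. The triangle inequality now gives $\mu(U)\leq4m$.

Hence, for some $y$, the mean of $D(y,z)$ over $z\in B(y,\rho)$ is at most $4\rho$. At least half of these $z$ satisfy $D(y,z)\leq8\rho$, and they lie in at most $(16\rho+1)^2$ sets $U(x)$. Finally, $|B(y,\rho)|$ does not depend on $y$.\qed

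\section{A lattice model}

Suppose that Theorem \ref{Main2} fails for some $p$. Then there is a sequence of counterexamples with $\max T\to\infty$. In Sections 3--5, $\Gamma$ denotes a member of this sequence, and we show that the conclusion of the theorem holds along a subsequence.

The words \emph{fixed} and \emph{bounded}, and the symbols $O(\cdot)$ and $o(\cdot)$, refer to the sequence. Assertions are meant for all but finitely many of its members, and we pass to subsequences without comment.

By Theorem \ref{Main1}, we may assume that there is a fixed number of arc relations $S_1,\ldots,S_t$. We may also assume that each of them is either \emph{short}, of fixed type, or \emph{long}, of type tending to infinity. At least one is long. A closed directed walk of bounded length contains no long arc.

Commutativity will be used in two ways. First, the shape of a walk can be reordered without changing its ends. Second, if $F$ is closed, then all vertices of a block of $F$ have $U$-neighbours in the same blocks. The sets $UF$ are the relations of the quotient scheme on the blocks, and $U$ induces a permutation of the blocks when $UU^*\subseteq F$.

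This section proves the following proposition.

\begin{prop}\label{model}
There are a fixed $n\in\{1,2\}$, a fixed automorphism $\sigma$ of $\Z^n$ with $\sigma^2=1$, and fixed vectors $v_1,\ldots,v_t$ that generate $\Z^n$ together with their images under $\sigma$. There are also a $\sigma$-invariant subgroup $\Lambda$ of finite index, in which the length of a shortest nonzero vector tends to infinity, and a surjection $\pi:V\Gamma\to\Z^n/\Lambda$, such that:
\begin{itemize}
\item[{\rm(a)}] for each $U\in R$ there is $w\in\Z^n/\Lambda$ with $\{\pi(z)-\pi(y)\mid z\in U(y)\}=\{w,\sigma w\}$ for all $y$, and for $U=S_i$ one can take $w=v_i+\Lambda$;
\item[{\rm(b)}] the fibres of $\pi$ have bounded $d$-diameter, and hence bounded size.
\end{itemize}
\end{prop}

This is in the spirit of the structure theorems of Trofimov \cite{Tro} and of Tessera and Tointon \cite{TT} for vertex-transitive graphs of polynomial growth. Those theorems do not apply here, since we have no automorphisms. Lemma \ref{linear} below is related to the work on reachability relations in \cite{MPSS}, and Lemma \ref{circle} is an analogue for schemes of a result of Benjamini, Finucane and Tessera \cite{BFT}.

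Put $\Xi=\bigcup_iS_iS_i^*$ and $N=\langle\Xi\rangle$. The set $\Xi$ contains $1$ and is closed under transposition.

\begin{lemma}\label{linear}
There is a constant $c_0$ such that $|\Xi^\rho(y)|\leq c_0\rho$ for each fixed $\rho\geq1$.
\end{lemma}
\pf We claim that some $S_i$ satisfies $S_i^j\cap\Xi^\rho=\emptyset$ for all fixed $j,\rho\geq1$. By a diagonal argument, each of these statements may be assumed to be eventually true or eventually false. If the claim fails, then for each $i$ there is a closed walk whose shape consists of one or more terms $S_i$, followed by pairs $(S_l,S_l^*)$. Let $L$ be a fixed bound for the lengths of these $t$ shapes.

Fix a large $\rho_0$. Let $(x',x)$ be a long arc, and put $B=B(x,\rho_0)$ and $Y_m=\{y\mid\partial(x,y)\leq m\}$. Choose $m\leq|B|$ with $Y_m\cap B=Y_{m+1}\cap B$, and let $Y=Y_m$. Then $x\in Y$, $x'\notin Y$, and no arc inside $B$ leaves $Y$. Let $e_l(\rho)$ be the number of arcs of $S_l$ that enter $Y$ and have their head in $B(x,\rho)$. Put $e=\sum_le_l$, so that $e(0)\geq1$.

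Let $L\leq\rho\leq\rho_0-L$. Add up the changes of the indicator function of $Y$ over all steps of all closed walks of the $i$th shape that start in $B(x,\rho)$. The total is $0$. With $c$ as in (\ref{uniform}), a term $S_l$ of the shape contributes a number between $c\,e_l(\rho-L)/k_{S_l}$ and $c\,e_l(\rho+L)/k_{S_l}$. A term $S_l^*$ contributes the negative of such a number. Therefore
\[
e_i(\rho-L)/k_{S_i}\leq L\,\big(e(\rho+L)-e(\rho-L)\big).
\]
Multiplying by $k_{S_i}$ and summing over $i$ gives $e(\rho+L)\geq(1+\frac1{kL})\,e(\rho-L)$. So $e$ grows exponentially up to $\rho_0$. Since $e(\rho)\leq k|B(x,\rho)|$, this contradicts Lemma \ref{growth} when $\rho_0$ is large. The claim follows.

Take a walk $(z_0,\ldots,z_\rho)$ in the relation $S_i$ given by the claim. The sets $\Xi^\rho(z_j)$ are pairwise disjoint, have equal size and lie in $B(z_0,3\rho)$. Now apply Lemma \ref{growth}.\qed

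On a block $C$ of $N$, let $\Delta$ be the connected graph whose edges are the pairs in the relations of $\Xi\setminus\{1\}$. Its distance $\omega(y,z)$ depends only on $r(y,z)$. Let $h$ be its diameter. The valency of $\Delta$ is bounded, so $h\to\infty$ if $|C|\to\infty$.

\begin{lemma}\label{circle}
Suppose that $|C|\to\infty$.
\begin{itemize}
\item[{\rm(i)}] There is a fixed $s$ with the following property. If $\gamma$ is a geodesic of $\Delta$, and a vertex of $\gamma$ nearest to $z$ is at distance at least $4s+2$ from both ends of $\gamma$, then $\omega(z,\gamma)\leq2s$.
\item[{\rm(ii)}] There is an asymptotically equidistributed map $\vartheta:C\to\mathbb{R}/2\pi\Z$ such that the angle between $\vartheta(y)$ and $\vartheta(z)$ is $\pi\omega(y,z)/h+o(1)$, uniformly in $y$ and $z$.
\end{itemize}
\end{lemma}
\pf (i) Let $\beta(\rho)$ be the size of a ball of radius $\rho$ in $\Delta$. Put $s_0=0$ and $s_{i+1}=5s_i+2$. By Lemma \ref{linear}, $\beta(s_i)\leq c_05^i$ for each fixed $i\geq1$. So $\beta(5s+2)<6\beta(s)$ for some fixed $s=s_i$.

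Let $y$ be the vertex of $\gamma$ nearest to $z$, and suppose $\omega(y,z)>2s$. A geodesic from $y$ to $z$ contains a vertex $z'$ at distance $2s+1$ from both $y$ and $\gamma$. Take the balls of radius $s$ about $z'$ and about the five vertices of $\gamma$ at distance $0$, $2s+1$ or $4s+2$ from $y$. These six balls are disjoint and lie in the ball of radius $5s+2$ about $y$, a contradiction.

(ii) A triangle of relations that occurs at one vertex occurs at every vertex. So every $y$ is the midpoint of a geodesic $\gamma$ of length $2\lfloor h/2\rfloor$. By (i), the ball of radius $h/5$ about $y$ lies within distance $2s$ of $\gamma$. For fixed $\varepsilon>0$, this ball is therefore covered by boundedly many balls of radius $\varepsilon h$. The same is true of $C$: a ball of radius $ih/10$ is covered by boundedly many balls of radius $h/10$, by induction on $i\leq10$.

By Gromov's compactness theorem \cite[Sections 7.4 and 7.5]{BBI}, a subsequence of the spaces $(C,\omega/h)$ converges to a compact geodesic space of diameter $1$. In the limit, every open ball of radius $1/5$ is isometric to an open interval. So the limit is a circle of length $2$, and this gives $\vartheta$. All balls of a given radius in $\Delta$ have the same size. Hence any limit of the images of the uniform measure on $C$ is invariant under rotation.\qed

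The next lemma turns these approximate coordinates into exact ones.

\begin{lemma}\label{exact}
There are a finite abelian group $\mathcal{A}$, an automorphism $\sigma$ of $\mathcal{A}$ with $\sigma^2=1$, and a surjection $\pi_0:V\Gamma\to\mathcal{A}$ whose fibres have bounded $d$-diameter, such that for each $U\in R$ the set $\{\pi_0(z)-\pi_0(y)\mid z\in U(y)\}$ is a $\sigma$-orbit independent of $y$.
\end{lemma}
\pf The arc relations induce commuting permutations of the blocks of $N$. These generate a transitive abelian group $Q$, which we identify with the set of blocks. Every relation acts on $Q$ as a translation. If the blocks are bounded, take $\mathcal{A}=Q$ and $\sigma=1$. From now on, suppose that $|C|\to\infty$.

\textbf{Step 1.} \emph{A projection of rank two on each block.}

Let $M$ have $(y,z)$-entry $\frac{2}{|C|}\cos(\pi\omega(y,z)/h)$ if $y$ and $z$ lie in one block, and $0$ otherwise. It is a real symmetric element of the Bose--Mesner algebra. By Lemma \ref{circle} (ii), its restriction to $C$ is within $o(1)$, in the Frobenius norm, of the matrix with entries $\frac2{|C|}\cos(\vartheta(y)-\vartheta(z))$. That matrix is within $o(1)$ of an orthogonal projection of rank two.

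Let $\Pi$ be the spectral projection of $M$ for the eigenvalues larger than $1/2$. It is a polynomial in $M$. On each block $C$ it projects onto a real plane $P_C$, and it is within $o(1)$ of $M$ there. The all-ones vector on $C$ has $M$-eigenvalue $o(1)$, so it is orthogonal to $P_C$.

The diagonal of $\Pi$ is constant. So any orthogonal basis of $P_C$ whose vectors have squared norm $|C|/2$ has the form $(\cos\alpha,\sin\alpha)$, and
\[
\Pi(y,z)=\tfrac2{|C|}\cos(\alpha(y)-\alpha(z))\qquad(y,z\in C).
\]
We call such an $\alpha:C\to\mathbb{R}/2\pi\Z$ an \emph{angle function}. Each $f\in P_C\otimes\mathbb{C}$ equals $Mf'$ with $\|f'\|\leq2\|f\|$, so
\begin{equation}\label{lip}
|f(y)-f(z)|\leq\frac{4\pi}{h}\max|f|\qquad\mbox{for every edge $\{y,z\}$ of $\Delta$}.
\end{equation}
In particular, $\alpha$ changes by $O(1/h)$ along an edge.

The function $\cos(\alpha(y)-\alpha(z))-\cos(\pi\omega(y,z)/h)$ has mean square $o(1)$, and it changes by $O(1/h)$ when $y$ or $z$ moves along an edge. Balls of radius $\varepsilon h$ contain a proportion of $C$ that is bounded below. So this function is $o(1)$ uniformly, and
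\begin{equation}\label{near}
\alpha(y)=\alpha(z)\quad\mbox{implies}\quad\omega(y,z)=o(h).
\end{equation}

\textbf{Step 2.} \emph{A primitive idempotent of rank two.}

Let $E$ be a primitive idempotent of the Bose--Mesner algebra with $E\Pi=E$, and let $\theta_U$ be the eigenvalue of $A_U$ on its image. Let $S$ be an arc relation and $0\neq f\in{\rm Im}\,E$. Evaluate $A_SA_S^\top f=|\theta_S|^2f$ at a vertex where $|f|$ is largest. By (\ref{lip}) we get $|\theta_S|^2=k_S^2(1+O(1/h))$, so $\theta_S\neq0$. It follows that $f$ is determined by its restriction to one block. Hence $E$ has rank at most $2$.

Suppose that the rank is $1$. Then the entries of $E$ are proportional to $f(y)\overline{f(z)}$, and $|f|$ is constant. So $f$ is constant on every set $S^*(z)$, and hence on every block. This is impossible, since $P_C$ is orthogonal to the constants. Thus $E$ has rank $2$, and restriction to $C$ is an isomorphism from ${\rm Im}\,E$ onto $P_C\otimes\mathbb{C}$.

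\textbf{Step 3.} \emph{The coordinates.}

Choose $f_1,f_2\in{\rm Im}\,E$ equal to $e^{i\alpha},e^{-i\alpha}$ on one block. If $S$ maps a block $C$ to $C'$, then $A_S/|\theta_S|$ is a real isometry from $P_{C'}$ onto $P_C$. So it carries the basis given by an angle function of $C'$ to the basis given by one of $C$. Since $f_l=\theta_S^{-1}A_Sf_l$, induction shows that on every block $C$,
\[
(f_1,f_2)=(\zeta_Ce^{i\alpha},\zeta_Ce^{-i\alpha})
\]
for an angle function $\alpha$ and a constant $\zeta_C$ of modulus $1$. It also shows that $\zeta_{C'}^2/\zeta_C^2=(\theta_S/|\theta_S|)^2$.

The vectors $f_1$ and $f_2$ are orthogonal, so
\[
|V\Gamma|\,E(y,z)=f_1(y)\overline{f_1(z)}+f_2(y)\overline{f_2(z)}.
\]
For $(y,z)\in U$, put $u_l=f_l(z)/f_l(y)$. By the last formula, $u_1+u_2$ depends only on $U$. So does $u_1u_2$, since all pairs of $U$ are joined by directed walks of the same shape. Hence the unordered pair $\{u_1,u_2\}$ depends only on $U$. For fixed $y$, the sums of $u_1$ and of $u_2$ over $z\in U(y)$ both equal $\theta_U$. So both orders of the pair occur at every $y$.

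Define
\[
\pi_0(y)=\big(f_1(y)/f_1(x),\ f_2(y)/f_2(x),\ N(y)\big)\in\mathbb{C}^\times\times\mathbb{C}^\times\times Q,
\]
where $N(x)$ is the identity of $Q$. Let $\sigma$ exchange the first two coordinates. The image $\mathcal{A}$ of $\pi_0$ is finite and consists of all products of increments of arcs. So it is a $\sigma$-invariant subgroup, which we write additively. The assertion about relations has just been proved.

\textbf{Step 4.} \emph{The fibres.}

Suppose $\pi_0(y)=\pi_0(z)$. Then $y$ and $z$ lie in one block, and $\alpha(y)=\alpha(z)$. Let $\varepsilon>0$ be the largest change of $\alpha$ along an edge of $\Delta$. We know that $\varepsilon=O(1/h)$, and by Step 3 both $\varepsilon$ and $-\varepsilon$ occur at every vertex. So there is a path $(y_j)_{|j|\leq\pi/(2\varepsilon)}$ with $y_0=y$ and $\alpha(y_j)=\alpha(y)+j\varepsilon$. It is a geodesic, and its length is at least a constant multiple of $h$.

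By (\ref{near}) and Lemma \ref{circle} (i), $\omega(z,y_j)\leq2s$ for some $j$. Comparing angles gives $|j|\leq2s$. Thus $d(y,z)\leq2\omega(y,z)\leq8s$.\qed

\noindent\textbf{Proof of Proposition \ref{model}.}~Let $\{w_i,\sigma w_i\}\subseteq\mathcal{A}$ be the orbit that Lemma \ref{exact} attaches to $S_i$. Map $\Z^{2t}$ onto $\mathcal{A}$ by sending the basis vectors to the $w_i$ and $\sigma w_i$. Then $\sigma$ lifts to a permutation of the basis.

We may assume that each vector of $\Z^{2t}$ lies in the kernel either eventually always or eventually never. The vectors of the first kind form a $\sigma$-invariant, finitely generated subgroup $L_0$. So the map factors through $\Z^{2t}/L_0$, and it is injective on any fixed finite subset of this group.

Let $\Z^n$ be the quotient of $\Z^{2t}/L_0$ by its torsion subgroup. Factoring the image of the torsion subgroup out of $\mathcal{A}$ gives a group $\Z^n/\Lambda$ and a map $\pi$. No fixed nonzero vector lies in $\Lambda$, and (a) holds. Each fibre of $\pi$ consists of boundedly many fibres of $\pi_0$, joined by walks of bounded length in the underlying graph, so (b) holds. Finally, $n\geq1$ because $|V\Gamma|\to\infty$, and $n\leq2$ by Lemma \ref{growth}.\qed

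\section{The long arcs}

We normalize $\pi$ so that $\pi(x)=0$, and write $v_S$ for $v_i$ when $S=S_i$. Each arc of $S$ has \emph{increment} $v_S$ or $\sigma v_S$, and both occur at every vertex. The \emph{displacement} of a walk is the sum of its increments, with reversed arcs counted negatively. A closed walk has displacement in $\Lambda$, and this displacement is $0$ if the walk has bounded length. From now on, walks are directed unless we say otherwise.

Our aim in this section is the following description of the arc relations. The first coordinate $\eta$ is called the \emph{height}.

\begin{prop}\label{long}
The group $\Z^n$ can be identified with a fixed discrete subgroup of $\mathbb{R}^2$, with coordinates $(\eta,\xi)$ and $\sigma(\eta,\xi)=(\eta,-\xi)$, so that the following hold. Here $q$ is the least positive number with $(q,0)\in\Lambda$.
\begin{itemize}
\item[{\rm(i)}] The short relations have height $0$.
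\item[{\rm(ii)}] There is a long relation $G$ of type $q$ with $v_G=(1,0)$ and $1\in G^q$.
\item[{\rm(iii)}] There is at most one other long relation $H$. It has height $1/2$ and type $q+1$.
\item[{\rm(iv)}] $1\in S^2G^{q-2\eta(v_S)}$ for every arc relation $S$.
\end{itemize}
\end{prop}

Put $\nu_i=v_i+\sigma v_i$.

\begin{lemma}\label{short}
If $\sum c_i\nu_i=0$ for fixed integers $c_i\geq0$, then $S_i$ is short whenever $c_i>0$. Conversely, $\nu_i=0$ whenever $S_i$ is short.
\end{lemma}
\pf From every vertex there is a walk of bounded length and displacement $0$ that uses each $S_i$ with $c_i>0$. Concatenate such walks. Since fibres are bounded, we obtain a closed walk of bounded length that uses all these $S_i$.

For the converse, use induction on the type. A shortest closed walk through an arc of a short relation $S_i$ has displacement $0$. Its arcs lie in $S_i$ or have smaller type. Applying $1+\sigma$ to the displacement shows that a positive multiple of $\nu_i$ is $0$.\qed

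Let $y$ be critical, with $\pi(y)=w+\Lambda$. Put $v=0$ if $y$ is symmetric, and otherwise let $v$ be the increment of a crossing arc at $y$. By Proposition \ref{model} (a), $w+v$ is congruent to $-w$ or $-\sigma w$. That is,
\begin{equation}\label{crit}
2w+v\in\Lambda\qquad\mbox{or}\qquad w+\sigma w+v\in\Lambda.
\end{equation}

\begin{lemma}\label{rank}
If $n=2$, then $\sigma\neq1$.
\end{lemma}
\pf Suppose that $n=2$ and $\sigma=1$. The group $\Z^2/\Lambda$ has at most four elements of order dividing $2$. So by (\ref{crit}) the number of critical vertices is bounded.

Let $X$ be the set of positive vertices. By Lemma \ref{crossing}, boundedly many arcs leave $X$. The same number enter $X$, since $\Gamma$ is regular. There are as many negative vertices as positive ones, so $X$ and its complement both have unbounded size.

Regard $\Z^2/\Lambda$ as a square grid on a torus. Two vertices with equal or adjacent images are at bounded $d$-distance. Hence, outside a set of boundedly many grid points, membership in $X$ depends only on the image and agrees at adjacent points. Cover the exceptional set by boundedly many well-separated squares of bounded size. Since $\Lambda$ has no short vectors, the complement of these squares is connected. So $X$ or its complement has bounded size, a contradiction.\qed

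There is a long relation, so Lemma \ref{short} gives $\sigma\neq-1$. Hence either $n=1$ and $\sigma=1$, or $n=2$ and $\sigma$ has eigenvalues $1$ and $-1$. Choose coordinates with $\sigma(\eta,\xi)=(\eta,-\xi)$, taking $\xi=0$ if $n=1$.

By Lemma \ref{short}, the short relations are exactly those of height $0$, and the heights of the long relations all have the same sign. Scale $\eta$ so that these heights are positive and the largest is $1$. Define $q$ as in Proposition \ref{long}; then $q\to\infty$. For $\lambda\in\Lambda$, the vectors $\lambda\pm\sigma\lambda$ lie in $\Lambda$. Therefore
\begin{equation}\label{lattice}
\eta(\Lambda)\subseteq\tfrac q2\Z,\qquad\mbox{and every $\lambda\in\Lambda$ with $\xi(\lambda)$ bounded lies in $\Z(q,0)$.}
\end{equation}

For the moment, let $G$ be any arc relation of height $1$. The end of a bounded walk from $x$ that contains a long arc is positive. The next lemma supplies negative vertices.

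\begin{lemma}\label{negative}
For each fixed $\rho$ there is a fixed $c>0$ such that $y$ is negative whenever $\pi(y)=(-\eta,\xi)+\Lambda$ with $c\leq\eta\leq c+1$ and $|\xi|\leq\rho$.
\end{lemma}
\pf Let $D$ be the set of relations on which $\pi$ has a difference $(\eta,\xi)+\Lambda$ with $|\eta|\leq1$ and $|\xi|\leq\rho$. Then $d$ is bounded on $D$, so $D(x)$ has bounded size.

A walk in the underlying graph can be reordered so that its reversed arcs come first. So two vertices at bounded $d$-distance can be reached from a common vertex by bounded walks. By induction, there is a vertex $z$ with $\partial(z,y)$ bounded for all $y\in D(x)$. Put $Z=r(z,x)$. Then $\partial$ is bounded on $ZD$, which contains $Z$. The differences of $\pi$ on $Z$ are $(\eta_0,\pm\xi_0)+\Lambda$, with $\eta_0\geq0$ and $\xi_0$ fixed.

Put $c=2+2\eta_0$, and let $y$ be as in the statement. From $y$, take two $G$-steps and then two $Z$-steps, with opposite second coordinates in each pair. We reach a vertex $y'$ with $\pi(y')=\pi(y)+(c,0)$, so $r(y',x)\in D$. Hence there is a bounded walk from $y$ to $x$ that contains a long arc. Thus $b(y)$ is bounded and $a(y)\to\infty$.\qed

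A \emph{vertical walk} starts at $x$ with an initial part of bounded length, and continues indefinitely by $G$-arcs with increments $v_G$ and $\sigma v_G$ alternately. The height of a vertex on it is the height of the walk up to that vertex.

\begin{lemma}\label{vertical}
Let a vertical walk have initial part of height $\eta_0$. Then $q-2\eta_0$ is an integer. Let $y$ be the vertex of height $\eta_0+\lfloor q/2-\eta_0\rfloor$ on the walk. If $q-2\eta_0$ is even, then $y$ is symmetric. Otherwise the arc of the walk that leaves $y$ is a crossing arc.
\end{lemma}
\pf The second coordinate is bounded along the walk. The first vertex after the initial part is positive. By Lemma \ref{negative}, the walk has a negative vertex of height between $q-c-1$ and $q-c$. By Lemma \ref{crossing}, there is a symmetric vertex or a crossing arc between these two vertices.

With $w$ and $v$ as in (\ref{crit}), we have $0<2\eta(w)+\eta(v)<2q$ and $\eta(v)\in\{0,1\}$. By (\ref{crit}) and (\ref{lattice}), $2\eta(w)+\eta(v)=q$. Since $\eta(w)-\eta_0$ is an integer, the lemma follows.\qed

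\begin{lemma}\label{half}
If $\Lambda$ contains a vector of height $q/2$, then $v_S=0$ for every short relation $S$.
\end{lemma}
\pf Let $\lambda\in\Lambda$ have height $q/2$, and let $S$ be short with $\xi(v_S)\neq0$. Start at $x$ with one $G$-arc, which leads to a positive vertex. Follow $S$-arcs until the second coordinate is within a bounded distance of $\xi(\lambda)$. Then follow $G$-arcs with alternating increments until the height lies between $q/2-c-1$ and $q/2-c$. By Lemma \ref{negative}, the last vertex is negative. So after its first arc the walk contains a symmetric vertex or a crossing arc. Take $w$ and $v$ as in (\ref{crit}).

If $\eta(w)=1$, then $2\eta(w)+\eta(v)\in\{2,3\}$, contrary to (\ref{lattice}). Otherwise $w-\lambda$ has bounded second coordinate, and it also satisfies (\ref{crit}). Then (\ref{lattice}) gives $2\eta(w)+\eta(v)\in q\Z$, whereas $0<2\eta(w)+\eta(v)<q$.\qed

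We deduce the following statement.
\begin{equation}\label{lower}
\parbox{0.85\textwidth}{If $\pi(y)=(\eta,\xi)+\Lambda$ with $0<\eta\leq q/2$ and $\xi$ bounded, then every walk from $x$ to $y$ has height at least $\eta$.}
\end{equation}
Indeed, by (\ref{lattice}) a walk of smaller height must have height $0$, with $\eta=q/2\in\eta(\Lambda)$. By Lemma \ref{half} its displacement is $0$. Then $(q/2,\xi)\in\Lambda$, contrary to (\ref{lattice}).

\medskip
\noindent\textbf{Proof of Proposition \ref{long}.}~Part (i) has been proved. Apply Lemma \ref{vertical} with an empty initial part. It shows that $q$ is an integer. It also gives a relation $U\in G^j$, where $j=\lfloor q/2\rfloor$, with $U^*=U$ if $q$ is even and $U^*\in UG$ if $q$ is odd. Hence $1\in G^q$.

Next take a single arc of $S$ as the initial part. In the same way, $q-2\eta(v_S)$ is an integer and $1\in S^2G^{q-2\eta(v_S)}$. So (iv) holds, and every long relation has height $1$ or $1/2$.

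Put $\xi_0=\xi(v_G)$. Consider two vertical walks, one with an empty initial part, and one whose initial part is two arcs with increment $v_G$. Their vertices of height $j$ have second coordinates in $\{0,\xi_0\}$ and in $\{2\xi_0,3\xi_0\}$, respectively. By (\ref{lower}) and Lemma \ref{vertical}, both vertices lie in $\Gamma_{j,q-j}(x)$. By Proposition \ref{model} (a) and (\ref{lattice}), their second coordinates have the same absolute value. Hence $\xi_0=0$.

So every relation of height $1$ has increment $(1,0)$ and type at most $q$. Choose $G$ among them with the smallest type $s$, and suppose that $s<q$. Take a closed walk of length $s$ through an arc of $G$. Its height is at least $q/2$, and its arcs outside $G$ have smaller type, hence height at most $1/2$. Some arc lies outside $G$, since $(s,0)\notin\Lambda$. Let $S$ be the relation of such an arc.

Suppose that the walk has at least three arcs of $G$. It can be reordered to begin with $(G,G)$, and also to begin with $(G,S)$. In either order, an arc of $G$ occurs both among the first two steps and among the rest. So the ends of the first two steps are at two-way distance $(2,s-2)$. By Proposition \ref{model} (a) and (\ref{lattice}), $2\equiv1+\eta(v_S)\pmod{q/2}$, which is false.

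Thus the walk has at most two arcs of $G$, and so it has an arc of height $1/2$ and type less than $s$. A shortest closed walk through that arc has no arc of height $1$. Its height is at least $q/2$, so its length is at least $q$. This is a contradiction.

Therefore every relation of height $1$ has type $q$. As a relation is determined by its type, $G$ is unique, and (ii) holds.

Finally, let $H$ have height $1/2$. By (iv), its type is at most $q+1$. A closed walk of length less than $q$ avoids $G$, so it has height less than $q/2$, hence height $0$. So the type of $H$ is at least $q$. It is not $q$, since $H\neq G$. This proves (iii).\qed

\section{Proof of Theorem \ref{Main2}}

We keep the notation of Proposition \ref{long}, and put $K=\langle GG^*\rangle$ and $j=\lfloor q/2\rfloor$. In this section, a block is a block of $K$ unless we say otherwise. In Section 5.1 we describe the arc relations modulo $K$ and bound the valency. In Section 5.2 we identify the quotient digraph.

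\subsection{The blocks and the valency}

Since $v_G=\sigma v_G$, each block lies in a fibre of $\pi$, and so has bounded size. The relation $G$ permutes the blocks. All its cycles have length $q$, because $1\in G^q$ and $v_G=(1,0)$.

\begin{lemma}\label{blocks}
If $i\geq|K(y)|$, then $G^i(y)$ is a block. In particular, $G^q=K$. Moreover, $|K(y)|\leq p$.
\end{lemma}
\pf Each set $G^i(y)$ lies in a block. Counting arcs gives $|G^{i+1}(y)|\geq|G^i(y)|$. If equality holds, then $G^i(y)$ contains all $G$-in-neighbours of $G^{i+1}(y)$. It is then closed under $GG^*$, so it is a block. Equality holds for some $i<|K(y)|$, and all later sets are blocks as well.

If $y\in G^j(x)$, then $x\in G^{q-j}(y)$. Since $G$ has type $q$, the two-way distance from $x$ to $y$ is $(j,q-j)$. So the block $G^j(x)$ has at most $p$ vertices, and all blocks have the same size.\qed

Put $W=\Gamma_{j+1,q-j+1}$ and $\W=WG^{q-j}$, with $\W=\emptyset$ if $W$ is empty. By Lemma \ref{blocks}, $\W$ is empty or is a single relation of the quotient scheme over $K$.

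\begin{lemma}\label{modK}
Let $S$ be a short relation.
\begin{itemize}
\item[{\rm(i)}] $S^*\in SK$, and $S$ has type at most $2p$.
\item[{\rm(ii)}] If $S\notin K$, then $SG^j=\{W\}$ and $SK=\W$.
\item[{\rm(iii)}] If $H$ exists, then $H^*\in HG^{q-1}$, $H^2\subseteq GK\cup G\W$ and $HH^*\subseteq K\cup\W$.
\end{itemize}
\end{lemma}
\pf By Proposition \ref{long} (iv), $1\in S^2K$. So $S^*\in SK$, and from every vertex some $S$-walk of length $2$ returns to the same block. Concatenating such walks gives a closed one of length at most $2p$. This proves (i).

Let $y$ lie in $SG^j(x)$ or in $H^2G^{j-1}(x)$. Then $y$ is the vertex of height $j$ on a vertical walk whose initial part has height $0$ or $1$. By Lemma \ref{vertical}, $b(y)-a(y)=q-2j$. Clearly $a(y)\leq j+1$. By (\ref{lower}), $a(y)\geq j$, with equality only if $y\in G^j(x)$. Hence
\[
SG^j\subseteq G^j\cup\{W\},\qquad H^2G^{j-1}\subseteq G^j\cup\{W\}.
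\]
If $SG^j$ meets $G^j$, then $S\in K$. Multiplying these inclusions by powers of $G$ gives (ii) and the second assertion of (iii). The first assertion of (iii) is Proposition \ref{long} (iv), and the third follows from the first two.\qed

Thus $T\subseteq\{2,\ldots,2p\}\cup\{q,q+1\}$.

Let $k_2$ be the number of arcs of type $2$ leaving a vertex, and let $k'$ be the number of other short arcs leaving it. A vertex $z\in G^j(x)$ is joined by a short arc, in one direction or the other, to exactly $k_2+2k'$ vertices. By Lemma \ref{modK} (i) and (ii), these vertices lie in $G^j(x)\setminus\{z\}$ or in $W(x)$. So $k_2+2k'\leq2p-1$. Since $k_2\leq p$, we get $k_2+k'\leq(3p-1)/2$. There are at most two long relations, and therefore
\[
k\leq2p+\frac{3p-1}{2}=\frac{7p-1}{2}.
\]

\subsection{Quotient digraphs}

We use the following remark twice. Suppose that a connected graph is a symmetric relation of an association scheme on its vertex set. Then the distance is constant on each relation of the scheme. If, for each $i$, the vertices at distance $i$ from one base vertex all lie in one relation with it, then the relations are the distance relations. The graph is then distance-regular.

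\medskip
\textbf{Case 1.} $H$ does not exist, or $HH^*\subseteq K$.

Every long relation then has second coordinate $0$. If $\Lambda$ had a vector of height $q/2$, Lemma \ref{half} would give $n=1$ and $\Lambda=\Z(q,0)$, which is absurd. So every block has a well-defined height modulo $q$.

Let $P$ be the permutation of the blocks induced by $H$ if $H$ exists, and by $G$ otherwise. In the first case, $P^2$ is induced by $G$, by Lemma \ref{modK} (iii). So $P$ has order $2q$ or $q$, respectively. It permutes the heights cyclically and commutes with the short relations.

Let $\Sigma$ be the graph on the blocks of height $0$ formed by the short arcs. It is undirected by Lemma \ref{modK} (i). The map $(m,u)\mapsto P^m(u)$ is an isomorphism from the digraph in Theorem \ref{Main2} (ii) or (i), respectively, onto $\Gamma/K$. In particular, $\Sigma$ is connected.

Let $u$ be at distance $i$ from $K(x)$ in $\Sigma$, and let $y$ be a vertex of the block $G^j(u)$. A walk from $x$ to $y$ needs at least $i$ short arcs and $j$ long arcs. By Lemma \ref{blocks}, that many suffice. The same argument applies to walks from $y$ to $x$. So $y\in\Gamma_{i+j,i+q-j}(x)$, and the relation between $K(x)$ and $u$ in the quotient scheme depends only on $i$. By the remark, $\Sigma$ is distance-regular.

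\medskip
In the remaining cases $HH^*\not\subseteq K$. By Lemma \ref{modK} (iii), $HH^*K=K\cup\W$.

\medskip
\textbf{Case 2.} $HH^*\not\subseteq K$ and $n=1$.

Heights are again defined modulo $q$. Put $F=\langle G\rangle$. Each block of $F$ consists of $q$ blocks of $K$, whose heights are distinct and congruent modulo $1$. Since the fibres of $\pi$ are bounded, $F$ has boundedly many blocks.

Let $\Sigma$ be the graph on the blocks of $F$ formed by the arcs of $H$. It is undirected by Lemma \ref{modK} (iii), and it is bipartite according to the height modulo $1$. Label the block $K(y)$ by $(m,F(y))$, where $m\in\Z_{2q}$ is twice its height. The relation $\W=HH^*K\setminus K$ joins $(m,u)$ to $(m,u'')$ exactly when $u$ and $u''$ are at distance $2$ in $\Sigma$. So $\Gamma/K$ is $\Sigma_q$ if all short relations lie in $K$, and it is $\Sigma_q^+$ otherwise. In particular, $\Sigma$ is connected.

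Let $u$ be at distance $i$ from $F(x)$. Choose $m\in\{q-1,q\}$ with $m\equiv i\pmod2$, and let $y$ be a vertex of the block $(m,u)$. Suppose that a walk from $x$ to $y$ has $l_1$ arcs in $H$ and $l_2$ short arcs outside $K$. Then $l_1+2l_2\geq i$, and the walk has height at least $m/2$. So its length is at least $m/2+l_1/2+l_2\geq(m+i)/2$. As $i$ is bounded, Lemma \ref{blocks} shows that $i$ arcs of $H$ followed by $(m-i)/2$ arcs of $G$ attain this length.

In the same way, $\partial(y,x)=(2q-m+i)/2$. So $r(x,y)$ depends only on $i$. By the remark, $\Sigma$ is distance-regular, and we have Theorem \ref{Main2} (iii).

\medskip
\textbf{Case 3.} $HH^*\not\subseteq K$ and $n=2$.

The differences of $\pi$ on the relations of $\W$ form a single $\sigma$-orbit. If $\xi(v_H)=0$, this orbit is $\{0\}$. Then Lemma \ref{modK} (ii) gives $v_S=0$ for every short $S$, contrary to $n=2$. So $\xi(v_H)\neq0$, and the orbit is $\{\pm(v_H-\sigma v_H)\}$. In particular, a pair in $HH^*K$ on which $\pi$ agrees lies in $K$.

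It follows that the arcs of $H$ with increment $v_H$ induce a map $P$ on the blocks, and those with increment $\sigma v_H$ induce a map $P'$. By Lemma \ref{modK} (iii), both $PP'$ and $P'P$ equal the permutation induced by $G$. So $P$ and $P'$ are commuting permutations. A short arc outside $K$ has increment $\pm(v_H-\sigma v_H)$ and acts as $(PP'^{-1})^{\pm1}$.

Hence $v_H$ and $\sigma v_H$ form a basis of $\Z^2$. Moreover, a walk in the underlying graph with displacement $mv_H+m'\sigma v_H$ acts on the blocks as $P^mP'^{m'}$.

Two vertices in one fibre of $\pi$ are joined by such a walk of bounded length, and its displacement is $0$. So the fibres of $\pi$ are exactly the blocks. In the basis $v_H,\sigma v_H$, the map $\sigma$ exchanges the coordinates, and $v_G=(1,1)$ has order $q$ modulo $\Lambda$. Thus $\pi$ identifies $\Gamma/K$ with a digraph in Theorem \ref{Main2} (iv).

\medskip
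In every case, the conclusion of Theorem \ref{Main2} holds along a subsequence of our counterexamples. This contradiction proves the theorem.\qed

\section{Concluding remarks}

The first example uses the lexicographic product, as in \cite{WS}. It shows that the valency bound in Theorem \ref{Main2} is sharp.

\begin{example}\label{sharp}
{\rm Let $p\equiv3\pmod4$ be a prime and $q\geq4$. Replace each vertex of the thin digraph $\Cay(\Z_{2q},\{1,2\})\,\Box\,K_2$ by a copy of the Paley tournament on $p$ vertices, and each arc by all arcs between the two copies. Inside a copy, the two-way distances are $(1,2)$ and $(2,1)$. Between copies they are unchanged, and their two entries sum to $2$ or to at least $q$. So the two-way distances define the wreath product of the two schemes. The digraph is commutative and weakly distance-regular, with largest intersection number $p$, $\max T=q+1$ and valency $3p+(p-1)/2=(7p-1)/2$.}
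\end{example}

The second example shows that the other hypotheses of Theorem \ref{Main2} do not imply commutativity.

\begin{example}
{\rm Let $q\geq7$. On $\Z_q\times\Z_2\times\Z_4$, take the arcs from $(i,u,v)$ to $(i,u+1,v)$, to $(i,u,v+1)$, and to every $(i+1,u',v')$ with $u'\equiv v\pmod2$. The shift in $i$ is an automorphism. So is $(i,u,v)\mapsto(i,u+u_i,v+v_i)$ whenever $u_{i+1}\equiv v_i\pmod2$ for all $i$. These maps generate a transitive group.

The stabilizer of $(0,0,0)$ fixes the layer $i=0$ pointwise. The eight vertices of this layer have distinct two-way distances from $(0,0,0)$, with entries summing to at most $6$. The stabilizer has two orbits on the layer $i=1$, at two-way distances $(1,q-1)$ and $(2,q-1)$. It has two orbits on the layer $i=-1$, at the reversed distances. It is transitive on each other layer $i$, which is at two-way distance $(i,q-i)$.

So the digraph is weakly distance-regular, with $p=8$. It is not commutative, because $\Gamma_{1,1}\Gamma_{1,q-1}=\{\Gamma_{1,q-1}\}$ and $\Gamma_{1,q-1}\Gamma_{1,1}=\{\Gamma_{2,q-1}\}$.}
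\end{example}

Three points remain open. Our proof gives no explicit value of $q_0$. We do not know whether Theorem \ref{Main2}, with a suitable choice of $K$, holds without commutativity. Finally, the supremum of $k/p$ over all weakly distance-regular digraphs lies between $7/2$ and $5$, and we do not know whether it equals $7/2$.

\end{document}
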